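\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\oW}{\overline W}
\newcommand{\uW}{\underline W}
\newcommand{\Fcol}{\mathcal F^{\mathrm{collapse}}}
\newcommand{\Fcan}{\mathcal F^{\mathrm{canonical}}}
\newcommand{\Fsur}{\mathcal F^{\mathrm{survival}}}

\title{A Compactness Proof of the\\ Collapse of Reputation Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{vong2026} shows that an arbitrarily slight misspecification of the
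commitment type's signals can remove a patient player's reputation gains, even
if it rules out no finite history. I give a short proof. Reputation is worthless
once commitment has been refuted. Compactness extends the resulting payoff bound
to near-refutation on each compact interval of discount factors, and one process
meets the requirements of all the intervals. The argument uses no
characterization of complete-information payoffs, no approximate best responses,
and no likelihood-ratio estimates. I also give self-contained proofs of the two
accompanying fragility theorems.
\end{abstract}

\section{Introduction}

Reputation depends on what an audience expects of a committed player. In the
model of \citet{fl1989,fl1992}, short-lived players know how a commitment type's
signals are distributed, and a patient long-lived player gains by imitating that
type. \citet{vong2026} lets them hold an arbitrary subjective process for those
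signals. His collapse theorem says that processes eliminating all reputation
gains are dense, and that they can be chosen to have full support and to match
the truth over any given horizon. Building on it, he shows that the value of
reputation is nowhere continuous in the subjective process and generically has
no limit as patience grows.

The difficulty in the collapse theorem is full support. Belief in commitment
then never reaches zero, so play never becomes an exact complete-information
equilibrium. Vong handles this with a bound on approximate equilibria that is
uniform in the discount factor. He identifies the complete-information benchmark
with a maximal score, using \citet[Theorem 3.1]{fl1994}. He proves that the
score is continuous as the short-lived players' errors vanish, and runs a
backward recursion. He then controls the growth of posterior odds and estimates
likelihood ratios for an explicit process.

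I show that all of these steps can be dropped, because the theorem does not need
uniformity in the discount factor. Cover the high discount factors by compact
intervals $I_1,I_2,\dots$, and attach to $I_k$ a test that looks at dates
$k,\dots,2k-1$. If the subjective process passes the test surely, the normal
type almost always refutes it, and his payoff is nearly capped by the benchmark.
By compactness, nearly the same cap holds on $I_k$ if the process passes with
probability above some $1-\varepsilon_k$. It does not matter how fast
$\varepsilon_k$ shrinks, since a full-support process can be built to meet any
such sequence of tolerances.

Theorems~\ref{thm:collapse}--\ref{thm:discount} below are Vong's three main
theorems, with the same hypotheses and conclusions. What is new is the proof of
Theorem~\ref{thm:collapse}. Its only regularity input is the closedness of the
equilibrium graph, which Theorem~\ref{thm:discount} requires in any case. Apart
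from elementary topology and probability, the one result I quote is a
fixed-point theorem, used for the existence of equilibrium.

\paragraph{Related literature.}
The model is from \citet{vong2026}, as is the idea of keeping the first $n$
signals and changing the rest. He observes that outright refutation causes
collapse, and derives this from his general criterion (his Remark~1 and
Proposition~2). I prove that special case directly and deduce the full-support
case from it. Lemma~\ref{lem:reg} is a version of his semicontinuity lemma,
which he uses for other results. It rests on continuity at infinity, as in
\citet{fl1983}.

The closest precedent for the compactness step is \citet{dalkiran2016}. He shows
that, at a fixed discount factor, a small amount of incomplete information
creates no equilibrium payoffs far from the complete-information set.
\citet{cms2004} use a related limiting argument for continuation play as
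reputation disappears. Those results hold the discount factor fixed. The
additional step here assigns different discount factors to different dates, so
that one process works throughout the patient limit.

For the two fragility theorems I claim no new idea. The survival bound is the
entropy argument of \citet{gossner2011}, applied under a grain of truth in the
sense of \citet{sorin1999}. The mixture construction and the category argument
are Vong's.

\section{Motivating example}

A firm's hidden effort produces a good or a bad signal, and both are possible at
every effort level. Suppose consumers are certain that a committed firm produces
no bad signal from date $n$ on. Whatever the normal firm does, a bad signal
arrives soon after date $n$. Consumers then know its type, and a patient firm
earns little more than it could under complete information.

Now let consumers give a bad signal at date $t\ge n$ a small probability
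$\gamma_t>0$ under commitment. Informally, if the discount factor is at most
$0.99$, small enough probabilities cap payoffs almost as well as zero does. A
discount factor of $0.999$ may call for smaller ones. But a more patient firm
cares less about early dates, so the smaller probabilities are needed only
later. A sequence $\gamma_t$ that falls fast enough therefore serves every high
discount factor.

\section{Model}

A long-lived player 1 with discount factor $\delta\in(0,1)$ meets a new player 2
at each date $t=0,1,\dots$. They simultaneously choose actions from $A$ and $B$.
Player 1's action $a$ generates a public signal in $Y$ with distribution
$\rho_a$. The sets $A,B,Y$ are finite with at least two elements each, and
$\underline\rho:=\min_{a,y}\rho_a(y)>0$. Stage payoffs are $u(a,b)$ for player 1
and $\tilde v(b,y)$ for player 2. These objects extend linearly to mixed
actions. Fix $M>0$ with $|u|\le M$. Player 2's best responses to a prediction
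$q\in\Delta(Y)$ form the set
\[
\BR(q):=\argmax_{\beta\in\Delta(B)}\sum_y q(y)\tilde v(\beta,y).
\]

A history $h$ is a finite string of signals, $|h|$ is its length, and $hg$
denotes concatenation. Let $H:=Y^\infty$. For a process $P\in\Delta(H)$, write
$P(h)$ for the probability that the signals begin with $h$, and $P_T$ for the
law of the first $T$ signals. The process has \emph{full support} if $P(h)>0$
for all $h$. In the \emph{finite-history topology}, $P^n\to P$ means
$P^n(h)\to P(h)$ for all $h$. This makes $\Delta(H)$ compact and metrizable.

With probability $\mu_0\in(0,1)$, player 1 is committed to
$\widehat\alpha\in\Delta(A)$. His signals then follow the i.i.d.\ process
$\widehat P$ with marginal $\widehat\rho:=\rho_{\widehat\alpha}$, but the
short-lived players believe that they follow some $F\in\Delta(H)$. Otherwise
player 1 is normal. Misspecification \emph{vanishes empirically} along $(F^n)$
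if $F^n\to\widehat P$.

A profile $\sigma$ gives, at each history, a mixed action $\sigma^1(h)$ for the
normal type and $\sigma^2(h)$ for player 2. Its continuation after $h$ is
$\sigma|_h(g):=\sigma(hg)$. The normal type's signal process $L$ is defined by
$L(hy)=L(h)\rho_{\sigma^1(h)}(y)$, so $L(h)\ge\underline\rho^{|h|}$. His payoff
is
\[
U(\sigma;\delta):=(1-\delta)\sum_h\delta^{|h|}L(h)\,
u(\sigma^1(h),\sigma^2(h)).
\]
By Bayes' rule, player 2's prediction at $h$ is
\begin{equation}\label{eq:q}
q(y\mid h):=\frac{Q(hy)}{Q(h)},\qquad\text{where } Q:=\mu_0F+(1-\mu_0)L.
\end{equation}

\begin{definition}
A profile $\sigma$ is an \emph{equilibrium} if $\sigma^1$ maximizes $U$ against
$\sigma^2$, and $\sigma^2(h)\in\BR(q(\cdot\mid h))$ at every $h$.
\end{definition}

Let $\uW(\delta;F)$ and $\oW(\delta;F)$ be the infimum and supremum of $U$ over
equilibria.

\section{Benchmark}

The complete-information game is the case $\mu_0=0$, in which
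$q(\cdot\mid h)=\rho_{\sigma^1(h)}$. Let $W^{CI}(\delta)$ be the supremum of
player 1's equilibrium payoffs in that game. The two reference payoffs are
\[
\oW^{CI}:=\limsup_{\delta\to1}W^{CI}(\delta)
\qquad\text{and}\qquad
R:=\min_{\beta\in\BR(\widehat\rho)}u(\widehat\alpha,\beta).
\]
They define three sets of subjective processes:
\begin{align*}
\Fcol&:=\{F:\textstyle\limsup_{\delta\to1}\oW(\delta;F)\le\oW^{CI}\},\\
\Fsur&:=\{F:\textstyle\liminf_{\delta\to1}\uW(\delta;F)>\oW^{CI}\},\\
\Fcan&:=\{F:\textstyle\liminf_{\delta\to1}\uW(\delta;F)\ge R\}.
\end{align*}
The bound of \citet{fl1992} says that $\widehat P\in\Fcan$. When $R>\oW^{CI}$,
this is the reputation effect.

\section{Collapse}

\begin{theorem}[Collapse]\label{thm:collapse}
The set $\Fcol$ is dense in $\Delta(H)$. Moreover, it contains full-support
processes $F^1,F^2,\dots$ with $F^n_T=\widehat P_T$ for all $T\le n$. In
particular, misspecification vanishes empirically along this sequence.
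\end{theorem}

The proof has three steps; the appendix contains all proofs. Fix a signal $y^*$
and, for $k\ge1$, consider the event
\[
E_k:=\{y_k=y_{k+1}=\dots=y_{2k-1}=y^*\}.
\]

\paragraph{Step 1.}
If $F$ is certain of $E_k$, the failure of $E_k$ reveals the normal type, and
play continues with an exact complete-information equilibrium.

\begin{proposition}\label{prop:exact}
If $F(E_k)=1$, then for every $\delta\in(0,1)$,
\[
\oW(\delta;F)\le W^{CI}(\delta)
+2M\bigl[2k(1-\delta)+(1-\underline\rho)^k\bigr].
\]
\end{proposition}

\paragraph{Step 2.}
The error term is small when $1-\delta$ is of order $k^{-2}$. On a compact
interval of such discount factors, certainty can be relaxed to near-certainty.

\begin{proposition}\label{prop:near}
There are numbers $\varepsilon_1,\varepsilon_2,\ldots\in(0,1)$ such that every
$F$ with $1-F(E_k)<\varepsilon_k$ for all large $k$ belongs to $\Fcol$.
\end{proposition}

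\paragraph{Step 3.}
This condition leaves the first $n$ signals unrestricted. It is met by giving
each later signal a sufficiently small positive chance of differing from $y^*$.

\begin{remark}[Scope]
The tolerances $\varepsilon_k$ come from compactness. They depend on the game
and the prior, and the proof gives no rate for them. Vong's longer argument
yields an explicit likelihood criterion, which also decides particular examples.
That criterion is a separate result, and I do not reprove it.
\end{remark}

\section{Fragility to subjective inference}

\begin{theorem}[Fragility to subjective inference]\label{thm:inference}
The set $\Fcan$ is dense. If $R>\oW^{CI}$, then $\Fsur$ is dense as well, and
neither $F\mapsto\limsup_{\delta\to1}\oW(\delta;F)$ nor
$F\mapsto\liminf_{\delta\to1}\uW(\delta;F)$ is continuous at any point.
\end{theorem}

The additional ingredient is that any positive weight on the truth restores the
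canonical bound.

\begin{proposition}\label{prop:grain}
If $G\in\Delta(H)$ and $\lambda\in(0,1]$, then
$\lambda\widehat P+(1-\lambda)G\in\Fcan$.
\end{proposition}

\section{Fragility to discounting}

A set is \emph{comeagre} if it contains a countable intersection of open dense
sets, and \emph{meagre} if its complement is comeagre.

\begin{theorem}[Fragility to discounting]\label{thm:discount}
The set
\[
\mathcal G:=\Bigl\{F:\ \liminf_{\delta\to1}\oW(\delta;F)\le\oW^{CI}
\ \text{ and }\ \limsup_{\delta\to1}\uW(\delta;F)\ge R\Bigr\}
\]
is comeagre. If $R>\oW^{CI}$, then $\Fcol$ and $\Fsur$ are both meagre.
\end{theorem}

Theorems~\ref{thm:inference} and~\ref{thm:discount} use only the density
assertion of Theorem~\ref{thm:collapse}, for which Step~1 alone suffices.
Indeed, a process that follows any given $G$ for $n$ periods and then emits
$y^*$ forever has $F(E_k)=1$ for all $k\ge n$. Letting $\delta\to1$ and then
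$k\to\infty$ in Proposition~\ref{prop:exact} places it in $\Fcol$.

\appendix
\section{Proofs}

\subsection{Regularity}

I use the theorem of \citet{fan1952} and \citet{glicksberg1952}: if $S$ is a
nonempty compact convex subset of a Hausdorff locally convex space, then every
correspondence from $S$ to $S$ with closed graph and nonempty convex values has
a fixed point.

\begin{lemma}\label{lem:reg}
The following hold for every $\mu_0\in[0,1)$.
\begin{enumerate}
\item[(a)] An equilibrium exists for each $(\delta,F)$. In any equilibrium,
$\sigma^1|_h$ is a best response to $\sigma^2|_h$ for every $h$.
\item[(b)] For every compact $I\subset(0,1)$ and real $c$, the sets
\[
\{F:\oW(\delta;F)\ge c\text{ for some }\delta\in I\},\quad
\{F:\uW(\delta;F)\le c\text{ for some }\delta\in I\}
\]
are compact.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ of profiles is a countable product of simplexes, hence compact and
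convex. The payoff $U$ is continuous in $(\sigma,\delta)$, because dates from
$T$ on contribute at most $M\delta^T$ in absolute value. Each prediction
\eqref{eq:q} is continuous in $(F,\sigma)$, because
$Q(h)\ge(1-\mu_0)\underline\rho^{|h|}>0$.

Let $\Phi(\delta,F,\sigma)$ be the set of profiles $\tau$ such that, at every
$h$, $\tau^2(h)\in\BR(q(\cdot\mid h))$ and
\begin{equation}\label{eq:oneshot}
\tau^1(h)\in\argmax_{\alpha\in\Delta(A)}
\Bigl\{(1-\delta)u(\alpha,\sigma^2(h))
+\delta\sum_y\rho_\alpha(y)\,U(\sigma|_{hy};\delta)\Bigr\}.
\end{equation}
The one-shot deviation principle says that $\sigma^1$ is a best response to
$\sigma^2$ exactly when \eqref{eq:oneshot} holds with $\tau=\sigma$ at every
$h$. To verify it, suppose first that the condition fails at some $h$. Changing
$\sigma^1(h)$ alone then raises $U$, since $L(h)>0$. If instead it holds
everywhere, the maximum in \eqref{eq:oneshot} equals $U(\sigma|_h;\delta)$.
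Iterating $T$ times along any deviation shows that the deviation gains at most
$2M\delta^T$, for every $T$.

Thus the equilibria are the fixed points of $\Phi(\delta,F,\cdot)$. The
correspondence $\Phi$ has nonempty convex values. Its graph is closed, being
defined by weak inequalities between continuous functions. A fixed point
therefore exists. The one-shot conditions for $\sigma$ include those for
$\sigma|_h$, which completes (a).

For (b), the set $\Gamma$ of triples
$(\delta,F,\sigma)\in I\times\Delta(H)\times S$ with
$\sigma\in\Phi(\delta,F,\sigma)$ is closed, hence compact. So $\oW$ and $\uW$
are attained, and the two sets are the projections to $\Delta(H)$ of the compact
sets $\Gamma\cap\{U\ge c\}$ and $\Gamma\cap\{U\le c\}$.
\end{proof}

In particular, $\uW\le\oW$ and $|W^{CI}(\delta)|\le M$.

\subsection{Proof of Proposition~\ref{prop:exact}}

Fix an equilibrium $\sigma$ and a history $h$ of length $2k$ on which $E_k$
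fails. For every $g$ we have $F(hg)=0$, so \eqref{eq:q} gives
$q(\cdot\mid hg)=\rho_{\sigma^1(hg)}$. With Lemma~\ref{lem:reg}(a), this makes
$\sigma|_h$ a complete-information equilibrium. Hence
$U(\sigma|_h;\delta)\le W^{CI}(\delta)$.

Stage payoffs before date $2k$, and continuation payoffs on $E_k$, exceed
$W^{CI}(\delta)$ by at most $2M$. Therefore
\[
U(\sigma;\delta)\le W^{CI}(\delta)+2M\bigl[(1-\delta^{2k})+L(E_k)\bigr].
\]
Now $1-\delta^{2k}\le2k(1-\delta)$. Also $L(E_k)\le(1-\underline\rho)^k$,
because after any history a signal other than $y^*$ has probability at least
$\underline\rho$. \qed

\subsection{Proof of Proposition~\ref{prop:near}}

Let $\delta_k:=1-1/(2k^2)$, $I_k:=[\delta_k,\delta_{k+1}]$, and
\[
c_k:=\sup_{\delta\in I_k}W^{CI}(\delta)
+2M\Bigl[\frac1k+(1-\underline\rho)^k\Bigr]+\frac1k .
\]
Then $\limsup_k c_k\le\oW^{CI}$. By Lemma~\ref{lem:reg}(b), the set
\[
\mathcal K_k:=\{F:\oW(\delta;F)\ge c_k\text{ for some }\delta\in I_k\}
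\]
is compact. Since $2k(1-\delta)\le1/k$ on $I_k$, Proposition~\ref{prop:exact}
shows that it contains no $F$ with $F(E_k)=1$. The function $F\mapsto1-F(E_k)$
is continuous, as $E_k$ involves finitely many dates. Being positive on
$\mathcal K_k$, it is bounded below there by some $\varepsilon_k\in(0,1)$.

Suppose $1-F(E_k)<\varepsilon_k$ for all $k\ge n$. For each such $k$ we have
$F\notin\mathcal K_k$, that is, $\oW(\delta;F)<c_k$ throughout $I_k$. These
intervals cover $[\delta_n,1)$, so
$\limsup_{\delta\to1}\oW(\delta;F)\le\limsup_kc_k\le\oW^{CI}$. \qed

\subsection{Proof of Theorem~\ref{thm:collapse}}

For $t\ge1$, put $\gamma_t:=\min_{1\le k\le t}\varepsilon_k/(2k)\in(0,1)$. Given
$G\in\Delta(H)$ and $n\ge1$, define $F^n$ as follows. The first $n$ signals have
law $G_n$. At each date $t\ge n$, independently of the past, the signal is $y^*$
with probability $1-\gamma_t$ and is otherwise uniform on $Y\setminus\{y^*\}$.
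For every $k\ge n$,
\[
1-F^n(E_k)\le\sum_{t=k}^{2k-1}\gamma_t\le\frac{\varepsilon_k}{2},
\]
so $F^n\in\Fcol$ by Proposition~\ref{prop:near}. Since $F^n_T=G_T$ for $T\le n$,
we have $F^n\to G$, which proves density. If $G$ has full support, so does each
$F^n$. The choice $G=\widehat P$ gives the required sequence. \qed

\subsection{Proof of Proposition~\ref{prop:grain}}

Fix $w<R$, and let
$D(q):=\sum_y\widehat\rho(y)\log(\widehat\rho(y)/q(y))\in[0,\infty]$. This
relative entropy is lower semicontinuous and vanishes only at $q=\widehat\rho$.
The pairs $(q,\beta)$ with $\beta\in\BR(q)$ and $u(\widehat\alpha,\beta)\le w$
form a compact set, and none has $q=\widehat\rho$. So $D(q)\ge m$ on this set
for some $m>0$. Since $w-2M\le-M$, it follows that
\begin{equation}\label{eq:margin}
u(\widehat\alpha,\beta)\ge w-\frac{2M}{m}D(q)
\qquad\text{whenever }\beta\in\BR(q).
\end{equation}

Take any equilibrium under $F=\lambda\widehat P+(1-\lambda)G$, and let $h_t$
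denote the first $t$ signals. Because $Q\ge\mu_0\lambda\widehat P$, telescoping
\eqref{eq:q} gives, for every $T$,
\[
\sum_{t<T}\bE_{\widehat P}\bigl[D(q(\cdot\mid h_t))\bigr]
=\bE_{\widehat P}\Bigl[\log\frac{\widehat P(h_T)}{Q(h_T)}\Bigr]
\le\log\frac1{\mu_0\lambda}.
\]
If the normal type deviates to $\widehat\alpha$ at every history, signals follow
$\widehat P$. By \eqref{eq:margin}, this deviation shows that
\[
\uW(\delta;F)\ge w-(1-\delta)\frac{2M}{m}\log\frac1{\mu_0\lambda}.
\]
Let $\delta\to1$ and then $w\to R$. \qed

\subsection{Proof of Theorem~\ref{thm:inference}}

As $\lambda\to0$, $\lambda\widehat P+(1-\lambda)G\to G$. So $\Fcan$ is dense by
Proposition~\ref{prop:grain}. If $R>\oW^{CI}$, then $\Fcan\subseteq\Fsur$. Both
maps are at least $R$ on the dense set $\Fcan$ and at most $\oW^{CI}$ on the
dense set $\Fcol$, so neither has a point of continuity. \qed

\subsection{Proof of Theorem~\ref{thm:discount}}

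For $k\ge1$, take the following unions over $\delta\in(1-1/k,1)$:
\[
\mathcal A_k:=\bigcup_\delta\{F:\oW(\delta;F)<\oW^{CI}+1/k\},\qquad
\mathcal B_k:=\bigcup_\delta\{F:\uW(\delta;F)>R-1/k\}.
\]
They are open by Lemma~\ref{lem:reg}(b) with $I=\{\delta\}$. They are dense
because $\mathcal A_k\supseteq\Fcol$ and $\mathcal B_k\supseteq\Fcan$. As
$\mathcal G\supseteq\bigcap_k(\mathcal A_k\cap\mathcal B_k)$, the set
$\mathcal G$ is comeagre.

Suppose $R>\oW^{CI}$. Since $\uW\le\oW$, a process in $\Fsur$ violates the first
inequality defining $\mathcal G$, and a process in $\Fcol$ violates the second.
Both sets thus lie in the complement of $\mathcal G$ and are meagre. \qed

\end{document}
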